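\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{mathrsfs}

\def\BR{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\step}[1]{\begin{center}\emph{#1}\end{center}}

\begin{document}

\title{Contracts for acquiring information:\\ a proof by exchanging payments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal pays an agent to acquire information, and both have limited liability. Clark and Reggiani decompose Pareto optimal contracts into a share of output, a transfer that depends on the state, and a distortion built from the Hessian of the agent's cost. We prove this by moving a unit of expected pay from one payment to another. In this proof: 1) the multipliers are given by formulas, so no multiplier theorem or constraint qualification is needed, 2) one inequality yields the bound on the participation multiplier and the formula for the transfer, and 3) the argument extends to contracts that exhaust the agent's capacity. Examples show that the published statement needs three qualifications.
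\end{abstract}

\section{Introduction}

An investor who cannot watch her advisor do research must steer him through his pay. Suppose she has one more dollar of expected pay to offer. She can attach it to any pair of a decision and a state, and each choice changes the research and earns her some return.

Liability limits prevent her from raising some payments and from lowering others. If a payment she can raise had a higher return than one she can lower, she would move a dollar from the second to the first. The advisor could not object, since he can carry on as before and earn the same amount. At an optimal contract, therefore, a cutoff separates the two groups of returns.

This paper shows that the cutoff gives the main result of \citet[Proposition 3]{CR}: the optimal contract is $b=\alpha y-\beta-\gamma$, where $y$ is output, $\beta$ depends only on the state, and
\begin{equation}\label{original}
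\gamma(d,\theta)=\frac1{\pi(\theta)}\sum_{d',\theta'}\frac{\partial^2c(p)}{\partial p(d|\theta)\,\partial p(d'|\theta')}\left((1-\xi)p(d'|\theta')-\frac{\lambda[d',\theta']}{\pi(\theta')}\right).
\end{equation}
The participation multiplier $\xi$ is one minus the cutoff. The liability multiplier $\lambda[d,\theta]$ is the gap between the cutoff and the return on that payment, weighted by the payment's probability.

The original proof optimizes jointly over the contract, the experiment, and the agent's multipliers, subject to four families of constraints. Most of it goes into checking a constraint qualification by block matrix inversion, so that the normal cone calculus of \citet{RW} applies. We never form that program. Our proof uses the inverse function theorem and changes at most two payments at a time.

Read word for word, the published proposition is false, and we prove it under the hypotheses that its proof uses, somewhat weakened. That proof takes strict convexity to give a positive definite Hessian, and it leaves the capacity constraint out of the principal's problem. Neither feature can be dropped. The proposition also asserts, without proof, that $\xi\le1$. We prove this whenever it is true, which includes every problem with unscaled output. Section~\ref{examples} gives a counterexample for each of the three points.

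\paragraph{Related literature}

The model and the decomposition are due to \citet{CR}. \citet{Clark} treats the capacity constraint in a general agency model. His appendix sketches, again through a constraint qualification, how a capacity multiplier produces a piece rate.

Ranking payments by the incentives they buy per unit of expected pay is familiar from models with scalar effort. It underlies the live-or-die contract of \citet{Innes} and the critical ratio of \citet{PS}. \citet{Hebert} studies security design by perturbing the contract and following the response of an agent who chooses a whole distribution. Our proof combines these two ideas. What it adds is the observation that the ranking produces the multipliers in \eqref{original}.

That marginal cost determines the contract up to transfers is also central to \citet{WZ} and \citet{GRS}. In treating capacity we mix a contract with output and appeal to revealed preference, a device found in \citet{DRT} and \citet{AG}.

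\section{Model}

The sets of decisions $D$ and states $\Theta$ are finite, and the prior $\pi$ has full support. Call a pair $i=(d,\theta)$ a \emph{cell}. Output $y\ge0$ and contracts $b$ are vectors indexed by cells, and contracts obey the liability limits $0\le b\le y$.

Signals are labeled by decisions. We record an \emph{experiment} by its joint probabilities $p_i=p(d,\theta)=\pi(\theta)p(d|\theta)$, so expected pay is $p\cdot b$. The cost $c$ is continuous and convex on the set of experiments. The agent has a capacity $k$, which may be infinite. A \emph{best response} to $b$ maximizes $p\cdot b-c(p)$ subject to $c(p)\le k$, and an \emph{unconstrained best response} does so over all experiments. A profile $(b,p)$ is \emph{feasible} if $b$ obeys the liability limits and $p$ is a best response to it.

For $\alpha\in[0,1]$, let $\mathscr P(\alpha)$ be the set of Pareto optimal feasible profiles when the principal's payoff is $p\cdot(\alpha y-b)$. The actual contracting problem is $\alpha=1$. Among the members of $\mathscr P(\alpha)$ that give the agent at least $r$, those that give him the least form $\mathscr P(\alpha,r)$.

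Each $(b,p)\in\mathscr P(\alpha,r)$ maximizes the principal's payoff over feasible profiles that give the agent at least $r$. Indeed, by compactness any such profile is weakly dominated by a Pareto optimal one. The latter gives the agent at least as much as $(b,p)$ does, and so gives the principal no more.

\paragraph{Transfers and changes of experiment.}

Let $S$ be the space of vectors that depend only on the state. Its orthogonal complement,
\[
T=\Big\{h:\sum_d h(d,\theta)=0\text{ for all }\theta\Big\},
\]
consists of the directions in which an experiment with positive entries can move. If $q$ is such an experiment and $c$ is differentiable there, then by convexity
\begin{equation}\label{agent}
q\text{ is an unconstrained best response to }b\iff b-\nabla c(q)\in S.
\end{equation}

Call $p$ \emph{regular} if its entries are positive, $c$ is twice continuously differentiable near $p$ in $\BR^{D\times\Theta}$, and $H=\nabla^2c(p)$ satisfies $h\cdot Hh>0$ for all nonzero $h\in T$. Derivatives are taken in the joint probabilities, so \eqref{original} reads $\gamma=H\big((1-\xi)p-\lambda\big)$.

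\section{Results}

\paragraph{Summary of results}

Proposition~\ref{main} is the decomposition. Taking $k=\infty$ in it gives the problem without a capacity constraint that Clark and Reggiani solve. Proposition~\ref{capacity} is a supplement that covers exhausted capacity directly.

\paragraph{Optimal distortion}

\begin{prop}\label{main}
Let $(b,p)\in\mathscr P(\alpha,r)$, with $p$ regular and $c(p)<k$. Then there are $\beta\in S$, $\lambda\in\BR^{D\times\Theta}$, and $\xi\ge0$ such that
\begin{gather}
b=\alpha y-\beta-\gamma,\qquad \gamma=H\big((1-\xi)p-\lambda\big),\label{form}\\
\lambda_i\ge0\text{ if }b_i<y_i,\qquad \lambda_i\le0\text{ if }b_i>0,\qquad \sum_d\lambda[d,\theta]=(1-\xi)\pi(\theta).\label{signs}
\end{gather}
Moreover:
\begin{itemize}
\item $\xi=0$ if the agent receives more than $r$;
\item $\xi\le1$ unless the principal's payoff is negative and $\gamma\neq0$; in particular, $\xi\in[0,1]$ when $\alpha=1$;
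\item if $\xi\le1$ and $\gamma\ne0$, then $\beta(\theta)=\min_d\{\alpha y(d,\theta)-\gamma(d,\theta)\}$.
\end{itemize}
\end{prop}

By \eqref{signs}, $\lambda_i$ vanishes when neither liability limit binds, and its sign is free when both do.

\begin{proof}
Write $z=\alpha y-b$.

\step{Step 1: the return on each payment}

The map $(h,s)\mapsto\nabla c(p+h)+s$ on $T\times S$ has derivative $(h,s)\mapsto Hh+s$ at $h=0$. This derivative is invertible, because the dimensions agree and $Hh+s=0$ gives $h\cdot Hh=0$, hence $h=s=0$. So for each vector $v$ there is a unique $Rv\in T$ with $v-HRv\in S$. The linear map $R$ is symmetric, since $u\cdot Rv=HRu\cdot Rv$. Put
\[
\phi=Rz,\qquad \gamma=H\phi,\qquad \beta=z-\gamma\in S.
\]

As $c(p)<k$ and $c$ is convex, $p$ is an unconstrained best response to $b$. By \eqref{agent} and the inverse function theorem, for small $t$ the vector $b+tv$ has an unconstrained best response $p_t=p+tRv+o(t)$. It costs less than $k$ and gives the principal
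\begin{equation}\label{expansion}
p_t\cdot(z-tv)=p\cdot z+t(\phi\cdot v-p\cdot v)+o(t).
\end{equation}
Call $v$ \emph{admissible} if $b+tv$ obeys the liability limits for small $t>0$. If also $p\cdot v\ge0$, the agent loses nothing, because he could keep $p$. The principal therefore cannot gain:
\begin{equation}\label{nogain}
\phi\cdot v\le p\cdot v\quad\text{for all admissible }v\text{ with }p\cdot v\ge0.
\end{equation}

\step{Step 2: exchanging payments}

Let $\rho_i=\phi_i/p_i$ be the return in cell $i$, and let $e_i$ be the corresponding unit vector. If $b_i<y_i$, then $v=e_i/p_i$ in \eqref{nogain} gives $\rho_i\le1$. If in addition $b_j>0$, then $v=e_i/p_i-e_j/p_j$ gives $\rho_i\le\rho_j$. So the cutoff
\[
\tau=\min\big(\{1\}\cup\{\rho_j:b_j>0\}\big)
\]
satisfies $\rho_i\le\tau$ whenever $b_i<y_i$, and $\rho_i\ge\tau$ whenever $b_i>0$. Define
\[
\xi=1-\tau,\qquad \lambda_i=p_i(\tau-\rho_i).
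\]
Then $\xi\ge0$, $\lambda$ has the required signs, and $(1-\xi)p-\lambda=\phi\in T$. This proves \eqref{form} and \eqref{signs}.

\step{Step 3: the size of the cutoff}

If the agent receives more than $r$, then \eqref{nogain} holds without the condition $p\cdot v\ge0$. Taking $v=-e_j/p_j$ gives $\rho_j\ge1$ whenever $b_j>0$, so $\xi=0$.

If $\gamma=0$, then $\phi=0$ and $\tau\in\{0,1\}$. Suppose $\gamma\ne0$. Since $z_i>0$ implies $b_i<y_i$, and $z_i<0$ implies $b_i>0$, we have $\lambda\cdot z\ge0$. Hence
\begin{equation}\label{bound}
(1-\xi)\,p\cdot z=\phi\cdot z+\lambda\cdot z\ge\phi\cdot H\phi>0.
\end{equation}
So $\xi\ne1$, and $\xi<1$ unless the principal's payoff $p\cdot z$ is negative. When $\xi<1$, the sum in \eqref{signs} shows that every state has a cell with $\lambda_i>0$, and thus with $b_i=0$. This gives the formula for $\beta$.
\end{proof}

Every solution of \eqref{form} and \eqref{signs} has $(1-\xi)p-\lambda=Rz$, and so has the same $\gamma$ and obeys \eqref{bound} when $\gamma\ne0$. In the excepted case, therefore, no choice of multipliers has $\xi\le1$.

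\paragraph{Dealing with the capacity constraint}

Write $W(q)=q\cdot y-c(q)$ for welfare. An experiment is \emph{first-best} if it is a best response to $y$.

\begin{prop}\label{capacity}
Let $(b,p)\in\mathscr P(1)$, with $p$ regular and $c(p)=k$, and suppose some experiment costs less than $k$. Then \eqref{form} and \eqref{signs} hold with $\xi\in[0,1]$ and with a piece rate $a\ge0$ in place of $\alpha$. If $p$ is an unconstrained best response to $b$, then $a\le1$, and the formula for $\beta$ holds when $\gamma\ne0$. Otherwise $p$ is first-best and $\gamma=0$.
\end{prop}

\begin{proof}
Let $\Pi=p\cdot(y-b)\ge0$.

\step{Step 1: handing a gain back to the agent}

Let $(b',p')$ be feasible and give the principal $\Pi'>\Pi$. Choose $t\in(0,1]$ with $(1-t)\Pi'=\Pi$, and let $p''$ be a best response to $b''=b'+t(y-b')$. Adding the optimality inequalities for $p'$ and $p''$ gives $(p''-p')\cdot(y-b')\ge0$. So $(b'',p'')$ gives the principal $(1-t)p''\cdot(y-b')\ge\Pi$. By Pareto optimality it gives the agent no more than $(b,p)$ does, and therefore
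\begin{equation}\label{chain}
W(p')-\Pi=p'\cdot b''-c(p')\le p''\cdot b''-c(p'')\le W(p)-\Pi.
\end{equation}
Thus no feasible profile raises both welfare and the principal's payoff.

\step{Step 2: capacity is only just exhausted}

Suppose $p$ is an unconstrained best response, so that $R$ and $p_t$ are defined as before. Along $(b+tv,p_t)$, cost changes at rate $b\cdot Rv$, welfare at rate $(y-b)\cdot Rv$, and the principal's payoff at rate $(y-b)\cdot Rv-p\cdot v$. Consider the concave functions
\[
L_a(v)=(ay-b)\cdot Rv-\max\{p\cdot v,0\}.
\]
An admissible $v$ with $L_0(v)>0$ and $L_1(v)>0$ would lower cost while raising welfare and the principal's payoff, contrary to Step 1. By separation in the plane (Theorem~\ref{separation}), there is $a\in[0,1]$ such that $L_a=(1-a)L_0+aL_1\le0$ on all admissible $v$.

This gives \eqref{nogain} for $\phi=R(ay-b)$, so the exchange argument yields \eqref{form} and \eqref{signs}. Taking $v=-e_j$ gives $\rho_j\ge0$ whenever $b_j>0$, so $\xi\le1$. The formula for $\beta$ follows from \eqref{bound} as before.

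\step{Step 3: the agent would like more capacity}

Suppose $p$ is not an unconstrained best response. By Theorem~\ref{KT}, $p$ is a best response to a contract $b'$ exactly when $b'-m\nabla c(p)\in S$ for some $m\ge1$. Fix such an $m$ for $b$. By \eqref{agent}, $m>1$ and $b\ne0$. So $(b/m,p)$ is feasible and gives the principal more than $\Pi$.

Apply Step 1 to this profile. The two ends of \eqref{chain} agree, so $p$ is a best response to $b''=(1-t)b/m+ty$, say with multiplier $m''\ge1$. Then $y-n\nabla c(p)\in S$ for $n=1+(m''-1)/t\ge1$. Hence $p$ is first-best and $b-(m/n)y\in S$. Take $a=m/n$, $\xi=1$, and $\lambda=0$.
\end{proof}

\section{Optimal distortion under mutual information}

Mutual information is not strictly convex, but regularity can still hold. Write $h(d)=\sum_\theta h(d,\theta)$. For this cost $(Hh)(d,\theta)=h(d,\theta)/p(d,\theta)-h(d)/p(d)$, and
\[
h\cdot Hh=\sum_{d,\theta}p(d,\theta)\left(\frac{h(d,\theta)}{p(d,\theta)}-\frac{h(d)}{p(d)}\right)^2.
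\]
This vanishes exactly when $h(d,\theta)=h(d)p(\theta|d)$ in every cell, and such an $h$ lies in $T$ exactly when $\sum_dh(d)p(\cdot|d)=0$. So an experiment with positive entries is regular if and only if its posteriors are linearly independent. Since $Hp=0$, \eqref{form} then gives Clark and Reggiani's formula
\[
\gamma(d,\theta)=\frac{\sum_{\theta'}\lambda[d,\theta']}{p(d)}-\frac{\lambda[d,\theta]}{p(d,\theta)}.
\]
In cells where neither liability limit binds, this depends on the decision alone.

\section{Two decision examples}\label{examples}

The published proposition assumes that $p$ has positive entries and is an unconstrained best response, and that $c$ is strictly convex and twice continuously differentiable. Each example below meets these conditions and violates its conclusion.\footnote{Adding $\sum_\theta(\sum_dp(d|\theta)-1)^4$ makes each cost strictly convex on a neighborhood of the set of experiments, without changing its values or first two derivatives on that set. Clark and Reggiani also assume that cost respects the Blackwell order, in order to label signals by decisions. That assumption must be set aside in reading their proposition: it makes $c$ constant on the convex set of uninformative experiments, which contradicts strict convexity when $|D|\ge2$. Our propositions hold with or without it.} The examples play no part in the proofs above.

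Take two decisions and two equally likely states. Output is $1$ in the cells $(d_\ell,\theta_\ell)$, $\ell=1,2$, and $0$ elsewhere, so a contract is a pair of bonuses $b_\ell\in[0,1]$. Let $x_\ell=p(d_\ell|\theta_\ell)$ and $c=\frac12\sum_\ell\pi(\theta_\ell)x_\ell^2$. The unconstrained best response is $x_\ell=b_\ell$. In the cells with zero output, $b=y=\gamma=0$, which forces $\beta=0$. For interior bonuses, \eqref{form} therefore reads
\begin{equation}\label{quadratic}
\alpha-b_\ell=(1-\xi)b_\ell.
\end{equation}
If $k=\infty$ and $0<\alpha/2\le t<1$, the contract $(t,t)$ is Pareto optimal. Indeed, it uniquely maximizes the principal's payoff plus $2-\alpha/t$ times the agent's, a sum equal to $\alpha\sum_\ell\pi(\theta_\ell)\big(b_\ell-b_\ell^2/(2t)\big)$.

\paragraph{A negative payoff for the principal.}
Let $k=\infty$, $\alpha=1/2$, and $t=3/4$. Then \eqref{quadratic} forces $\xi=4/3$.

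\paragraph{Exhausted capacity.}
Let $\alpha=1$ and $k=1/32$. The unconstrained best response to the bonuses $(1/4,1/4)$ costs exactly $k$. It maximizes welfare on the feasible set $x_1^2+x_2^2\le1/8$, so the profile is Pareto optimal. Yet \eqref{quadratic} forces $\xi=-2$. The conclusion of Proposition~\ref{capacity} holds with $a=1/4$.

\paragraph{A singular Hessian.}
Let $\alpha=1$ and $k=\infty$. Add a third state with zero output and make the prior uniform. Put $x_3=p(d_1|\theta_3)$, $u=x-(\frac12,\frac12,\frac12)$, and $\sigma=|u|<1$. For small $\eta\in(0,1)$ define
\[
\epsilon(\sigma)=\frac2{1-\eta\log\sigma},\qquad f=u_1-\epsilon(\sigma)u_3,\qquad c=\frac{x_1^2+x_2^2+f^2}{6},
\]
with $\epsilon(0)=0$. Then $0\le\epsilon\le2$ and $|f|\le3\sigma$, while $|\sigma\epsilon'|$ and $|\sigma^2\epsilon''|$ are at most $\eta\epsilon^2/2$. So for $u\neq0$ the Hessian of $3c$ in $x$ is the quadratic form
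\[
h_1^2+h_2^2+(h_1-\epsilon h_3)^2+O(\eta\epsilon^2|h|^2),
\]
with an absolute implied constant. The three squares sum to at least $\epsilon^2|h|^2/6$, so the form is positive definite when $\eta$ is small. As $u\to0$ it tends to $2h_1^2+h_2^2$, and $\nabla(f^2)\to0$. Hence $c$ is strictly convex and twice continuously differentiable.

At $u_3=\pm\frac12$ we have $\epsilon>1$, so $f$ changes sign as $x_3$ runs from $0$ to $1$. The agent therefore always sets $f=0$, and chooses $x_1$ and $x_2$ as before. So the bonuses $(1/2,1/2)$ are Pareto optimal, and they induce $u=0$. There \eqref{form} requires $1/2=1-\xi$ in the first state and $1/2=(1-\xi)/2$ in the second, which is impossible.

\section{Conclusion}

The formula for the optimal distortion says that a cutoff separates the returns on payments that can be raised from the returns on payments that can be lowered. Exchanging two payments finds the cutoff, and the cutoff gives the multipliers. We have not revisited the claims that Clark and Reggiani make outside their Proposition 3 about how the piece rate varies with capacity, or about which costs give a distortion that depends only on the decision.

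\appendix

\section{Results used in Propositions~\ref{main} and~\ref{capacity}}

Proposition~\ref{main} uses only the first of these.

\begin{thm}[Inverse function theorem; \citealp{Rudin}, Theorem 9.24]
If a continuously differentiable map from an open subset of $\BR^n$ to $\BR^n$ has an invertible derivative at a point, then it maps a neighborhood of that point bijectively onto an open set, with a continuously differentiable inverse.
\end{thm}

\begin{thm}[Separation; \citealp{Rockafellar}, Section 21]\label{separation}
If real concave functions $L_0$ and $L_1$ on a nonempty convex set are never both positive, then $(1-a)L_0+aL_1\le0$ on that set for some $a\in[0,1]$.
\end{thm}

\begin{thm}[Kuhn--Tucker; \citealp{Rockafellar}, Section 28]\label{KT}
Let $f$ be concave and $g$ convex, both real valued on a convex set $E\subseteq\BR^n$, with $g<0$ somewhere. A point of $E$ at which $g=0$ maximizes $f$ subject to $g\le0$ if and only if it maximizes $f-\mu g$ on $E$ for some $\mu\ge0$.
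\end{thm}

\end{document}
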